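# A short proof that random walk on the Poisson–Voronoi tessellation of a Brownian surface converges to Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gwynne, Miller and Sheffield proved that random walk on a fine Poisson–Voronoi tessellation of a Brownian surface converges to Brownian motion, and that the Tutte embedding converges to Liouville quantum gravity (LQG). We give a short proof, valid for all γ ∈ (0,2). It uses no quantitative estimate on the LQG metric and no invariance principle for random environments.

## 1. Introduction

### The theorems

Fix γ ∈ (0,2) and put Q = γ/2 + 2/γ. Let (𝒳, D, μ) be one of the following γ-LQG surfaces, with its metric and area measure:

- an α-quantum cone or wedge, with α < Q;
- a quantum sphere of given area;
- a quantum disk of given boundary length, or of given boundary length and area.

We embed it conformally as the plane, the closed half-plane, the sphere or the closed unit disk. For γ = α = √(8/3), these surfaces are the Brownian plane, half-plane, map and disk ([MS]; see [GMS1, §2.4]).

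Let 𝒫 be a Poisson process of intensity λμ. The cell of z ∈ 𝒫 is H_z = {y : D(y,z) = D(y,𝒫)}. Two vertices are adjacent if their cells meet. A *boundary vertex* is one whose cell meets ∂𝒳.

Let Y^x be simple random walk started from a vertex whose cell contains x, stopped at the first boundary vertex, and interpolated by geodesics or segments. Curves are compared modulo time parameterization. When ∂𝒳 is empty they are compared locally, up to their exits from large discs, as in [GMS1, §2.1.3].

**Theorem A.** Let K ⊂ 𝒳 be compact. Consider the Prokhorov distance between the law of Y^x given the surface and 𝒫, and the law of Brownian motion from x stopped on ∂𝒳. Its supremum over x ∈ K tends to 0 in probability as λ → ∞.

For the disk, choose the embedding so that 0 and 1 are samples from area and boundary length. Let z₀ be a vertex whose cell contains 0. List the boundary vertices x₀,…,x_m in the order in which their cells are first met, counterclockwise from 1. Let p_j be the probability that the walk from z₀ ends in {x₀,…,x_j}. The *Tutte embedding* Φ is given by Φ(x_j) = e^{2πi p_j} and is discrete harmonic at the other vertices.

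**Theorem B.** As λ → ∞, max_{z∈𝒫} |Φ(z) − z| → 0 in probability. Consequently, for the Brownian disk, in probability:

- both λ⁻¹ Σ δ_{Φ(z)} and Σ μ(H_z) δ_{Φ(z)} converge to μ;
- max_{z,w} |D(Φ(z),Φ(w)) − D(z,w)| → 0;
- the conditional law of the embedded walk from z₀ converges to that of Brownian motion from 0 stopped on the unit circle.

### Previous proofs, and what is new

For γ = √(8/3) these are Theorems 1.1, 1.2 and 3.3 of [GMS1]. Ang, Falconet and Sun [AFS, §5.3] extended that proof to all γ by bounding the volumes of metric balls. I know of no other proof.

The known proof has two long parts. One is the invariance principle for ergodic scale-free environments, which occupies the separate paper [GMS2]. The other checks its moment hypothesis, using white-noise approximations, percolation, estimates on the shapes of metric balls, and volume estimates from the Brownian map or from [AFS].

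The statements above are therefore known. What is new is a proof that replaces both parts.

1. We control cells by *shields*: annuli whose middle circle is everywhere closer to 𝒫 than to the outside of the annulus. Compactness alone shows that shields are likely. This replaces all the estimates on metric balls (§2).
2. Integrating the intensity against dt/t makes the model exactly invariant under similarities. The textbook homogenization argument then replaces [GMS2] (§§3–4).

We also treat the boundary directly (§5). The argument in [GMS1] compares the disk with an ambient sphere, which is delicate because points outside a subdomain can alter cells that do not touch its boundary.

Several ideas are borrowed. Independence across annuli is standard in LQG [GM2], and its proof by hypercontractivity comes from constructive field theory [GRS]. Integrating the additive constant of the field is familiar from [DKRV]. Mass transport modulo scaling and energy per unit area come from [GMS2]. The corrector and Tartar's oscillating test functions are classical [JKO], as is the Courant–Lebesgue argument of §6.

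### Background used

The two *reference fields* are the whole-plane Gaussian free field (GFF) and the free-boundary GFF on the half-plane ℍ. We write h_r(x) for circle or semicircle averages, normalize by h₁(0) = 0, and put h^{x,r} = h(x + r·) − h_r(x). We write 𝔻 for the unit disc and B(x,r) for Euclidean discs, intersected with the domain.

**(F1) Metric and measure** [BP, DFGPS, GM1, HM]. On our surfaces and for the reference fields, D is a proper geodesic metric inducing the usual topology, boundary included. The measure μ is locally finite, has no atoms and has full support. Areas and path lengths in an open set are determined by the field there, and are preserved by the coordinate change h ↦ h∘φ + Q log|φ′|. Adding a constant c to the field multiplies μ by e^{γc} and D by a constant.

**(F2) One moment** [BP]. For the whole-plane field and disjoint closed discs S, S′ ⊂ 𝔻, both μ(S) and μ(S)μ(S′) lie in L^q for 1 < q < 4/γ². The first claim is Kahane's. The second follows by applying the Markov property in disjoint neighbourhoods of S and S′.

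**(F3) Polar decomposition** [DMS, §4.1]. Fix x, real in the half-plane case, and use log r as time. Then h_r(x) evolves as a Brownian motion of variance 1 per unit time, or 2 in the half-plane. The rest of the field, its *lateral part*, is independent of the Brownian increments. Its Fourier modes are independent stationary Ornstein–Uhlenbeck processes, with frequency n having rate n.

By Nelson's theorem [N], the lateral semigroup at time s is a contraction from L² to L^p when p ≤ 1 + e^{2s}. Suppose the standardized real modes, of frequencies n_k, start at values ω_k. By Mehler's formula, their law after time log(1/a), for a ≤ 1/2, has a density Z with respect to the stationary law, and

$$\|Z\|_2^2\le \exp\Big(\sum_k a^{2n_k}(1+\omega_k^2)\Big).\tag{1}$$

In particular Z → 1 in L² as a → 0.

**(F4) Local absolute continuity.** Let ξ be an independent standard Gaussian and let U = B(0,1/4). Apart from finitely many marked points, 𝒳 is covered by countably many conformal charts onto U, possibly random. In each chart, the law of the field is absolutely continuous with respect to that of (h+ξ)|_U, for a reference field h.

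This is a standard consequence of the definitions in [DMS, §4]. In cylinder or strip coordinates the lateral part is that of a GFF, and the average process is a Brownian motion with drift once it has hit a given level. Prescribing area or boundary length only reweights the law in a small chart, because these quantities can be adjusted by the Gaussian coefficients of bump functions supported elsewhere (cf. [AG, §2.6]).

## 2. Shields

Edges e = (z,w) are oriented. We write |e| = |z−w|, ∇u(e) = u(w) − u(z), and |∇u|(z)² = Σ_{w∼z}(u(w) − u(z))². Let ρ(z) be the radius of the smallest closed disc about z that contains H_z and all neighbours of z. Constants C never depend on the intensity.

Cells are closed and locally finite. They are connected, since a geodesic from y ∈ H_z to z stays in H_z. So if 𝒫 becomes dense, then ρ → 0 locally uniformly. The tessellation near a compact set is then eventually determined by the field and points in any given neighbourhood of that set.

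The cells meeting a compact connected set S span a connected subgraph. The oscillation of a function u over these vertices therefore satisfies

$$\operatorname{osc}_S u\le\sum_{z:\,H_z\cap S\ne\emptyset}|\nabla u|(z).\tag{2}$$

Let A = A(x,r) = {r < |y−x| < 2r}. Call A a **shield** if

$$D(y,\mathcal P)<D(y,A^c)\quad\text{whenever }|y-x|=3r/2 .$$

This event depends only on the field and points in A, and it is increasing in 𝒫.

**Lemma 1.** If A(x,r) is a shield, then every vertex z ∈ B(x,r) has ρ(z) ≤ 3r. Its cell and its neighbours are determined by the field and points in B(x,2r).

*Proof.* A cell that meets the middle circle has its centre in A. By connectedness, H_z lies strictly inside that circle, and cells centred outside B(x,2r) lie strictly outside it. This gives the bound. Also, every point inside the middle circle is closer to 𝒫 than to B(x,2r)^c, which gives the second claim. ∎

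Now let h be a reference field and let the intensity be tμ. By (F1), the picture rescaled from B(x,r) to 𝔻 has field h^{x,r} and intensity parameter

$$t_r(x)=t\,r^{\gamma Q}e^{\gamma h_r(x)}.$$

**Lemma 2.** There is a function ε(L), tending to 0 as L → ∞, with the following property. For any x (real in the half-plane case) and distinct integer powers r₁,…,r_n of 8,

$$\mathbb P(\text{no }A(x,r_k)\text{ is a shield})\le \varepsilon(L)^n+\sum_k\mathbb P(t_{r_k}(x)<L).$$

*Proof.* Given h, the annuli fail to be shields independently, with probabilities of the form f(h^{x,r}, t_r(x)). The function f(h,L) decreases to 0 almost surely as L → ∞. Indeed, let d > 0 be the D-distance from the middle circle to A^c. Cover the circle by finitely many open D-balls of radius d/2. Each has positive mass, and A is a shield once each contains a point.

Put F_k = f(h^{x,r_k}, L) and ε(L) = ‖F_k‖₄. It remains to show that 𝔼∏F_k ≤ ε(L)^n.

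The variable F_k depends on the lateral process and the Brownian increments during [log r_k, log 2r_k]. By Hölder's inequality, the operator

$$g\mapsto \mathbb E[F_k\,g(\text{final lateral state})\mid\text{initial lateral state}]$$

maps L⁴ to L² with norm at most ε(L). The gaps between these intervals have length at least log 4. By Nelson's theorem, the semigroup across a gap maps L² back to L⁴ with norm 1. Composing these operators gives the bound. ∎

Taking n = 1 shows that A(x,r) is a shield with probability tending to 1 as t → ∞, or as r → ∞. In particular all radii ρ and all degrees are almost surely finite. Cones and wedges also have arbitrarily large shields, by their scale invariance.

Call B(x,r) *good* if B(x,r/2) is covered by discs B(y,s) such that s < r/300 and A(y,s) is a shield. If B(x,r) is good, put N(x,r) = 0. Otherwise let N(x,r) be the number of vertices in B(x,r/2), plus the number of ordered pairs of them at distance at least r/100.

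By Lemma 1, **N(x,r) bounds the number of vertices with ρ ≥ r/100 and edges with |e| ≥ r/100 in B(x,r/2).** It is determined inside B(x,r), so we may write 𝔼[N(x,r) | h] = Ψ(h^{x,r}, t_r(x)). Put ψ(t) = min(t, 1/t).

**Lemma 3.** For the whole-plane field, there is q > 1 such that ‖Ψ(h,t)‖_q ≤ Cψ(t) for all t > 0.

*Proof.* Let p_t(h) be the conditional probability that 𝔻 is not good. For large t, put n = ⌊c log t⌋. Apply Lemma 2 at each point of a grid of mesh 8^{−2n} in B(0,3/4), with the radii 8^{−k}, n < k ≤ 2n.

Here Var h_r(x) = log(1/r) ≤ 5c log t. For small c and t ≥ L⁴, the Gaussian tail bound gives ℙ(t_r(x) < L) ≤ t^{−1/(160c)}. Thus

$$\mathbb E p_t\le C\,8^{4n}\big(\varepsilon(L)^n+n\,t^{-1/(160c)}\big).$$

Choosing c small and then L large shows that 𝔼p_t decays faster than any power of t. Since p_t ≤ 1, so does each of its L^s norms, s < ∞.

Adding points preserves goodness. So the Mecke formula for Poisson processes gives, with B = B(0,1/2),

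$$\Psi(h,t)\le p_t(h)\Big(t\mu(B)+t^2\mu^{\otimes2}\{(z,w)\in B^2:|z-w|\ge 1/100\}\Big).$$

Now apply (F2) and Hölder's inequality. ∎

## 3. Averages per unit area

A *configuration* consists of the intensity measure tμ and the embedded graph 𝒯, with its vertices marked by ρ. Let P_t be its law for a reference field, and put

$$M=\int_0^\infty P_t\,\frac{dt}{t}.$$

A similarity of the domain preserves the law of the field modulo constants. By (F1), its only other effect is to multiply t by a function of the field, and this preserves dt/t. Hence **M is invariant under similarities**.

By *objects* we mean vertices, edges, points of the plane, or vertex–point pairs. Consider measurable rules that give each configuration a σ-finite measure ν on objects, and give each object a position ζ and a length R ∈ (0,∞). Under z ↦ az+b with a > 0, we require them to transform into a²ν, aζ+b and aR. In the half-plane, b and ζ are real and ν transforms into aν.

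**Lemma 4 (mass transport).** There is a number ⟨ν⟩ ∈ [0,∞], independent of the choice of ζ and R, such that

$$M\big[\nu(\zeta\in S,\ \log R\in I)\big]=\langle\nu\rangle\,|S|\,|I|$$

for all sets S and I of finite positive Lebesgue measure.

*Proof.* Let m be a countable sum of finite measures on ℝ^d × ℝ^d, and suppose m is invariant under diagonal translations. Tonelli's theorem gives

$$|S'|\,m(S\times\mathbb R^d)=\int m(S\times(S'+u))\,du=\int m((S-u)\times S')\,du=|S|\,m(\mathbb R^d\times S').$$

Apply this first to the joint distribution of two positions ζ, ζ′. It shows that M[ν(ζ ∈ S, (log R, log R′) ∈ J)] = |S| m′(J), where the measure m′ does not depend on ζ. Dilations scale ν and |S| by the same factor, so m′ is invariant under diagonal translations. Now apply the identity to m′. ∎

An *observable of degree k* is a measurable function of 𝒯 and an object that is multiplied by a^k under z ↦ az+b. For a vertex or edge observable F of degree 2, write ⟨F⟩ for the average of the measure with masses F. For a point observable G of degree 0, write ⟨G⟩ = ⟨G dx⟩. We extend this notation linearly to signed observables.

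In the plane,

$$\langle\rho^2\rangle<\infty,\qquad \langle|e|^2\rangle<\infty.\tag{3}$$

To see this, take ζ = z and R = ρ(z) or |e|, and restrict to z ∈ B(0,1/4) and R ∈ [1/100, 1/4]. Both averages are then at most C·M[N(0,1)] ≤ C∫ψ(t) dt/t, by Lemma 3.

The closed discs of radii ρ(z) about the vertices cover the plane. Applying Lemma 4 to the pairs (z,x) with |x−z| ≤ ρ(z) gives 0 < ⟨dx⟩ ≤ π⟨ρ²⟩. We normalize M so that ⟨dx⟩ = 1.

Until §6, limits in probability refer to the field h+ξ with intensity parameter λ → ∞. Its configuration has law at most C·M, for every λ. Let R*(x) be the largest radius of a disc about x with mass at most 1 for this field. This is a positive continuous function that does not depend on λ. For each λ it is a length in the sense above, since it is the radius at which the intensity reaches λ. Lemma 4 and Markov's inequality give

$$\mathbb P\big(\nu(\text{objects located in }\mathbb D)>s\big)\le \mathbb P\big(\sup_{\mathbb D}|\log R^*|>L\big)+CL\langle\nu\rangle/s.\tag{4}$$

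So this mass is tight if ⟨ν⟩ is finite, and small in probability if ⟨ν⟩ is small, uniformly in λ. This also holds in the half-plane.

**Proposition 5 (law of large numbers).** In the plane, let F be a vertex or edge observable of degree 2 with ⟨|F|⟩ < ∞, and let φ ∈ C_c(𝔻). Then ΣFφ → ⟨F⟩∫φ in probability. For an edge, φ is evaluated at its initial vertex.

*Proof. Reduction.* By summing over outgoing edges, we may assume that F is a vertex observable. Spread F(z) uniformly over the disc about z whose radius is half the Euclidean distance to the nearest other vertex. This gives a point observable G, with ⟨G⟩ = ⟨F⟩ and ⟨|G|⟩ < ∞ by Lemma 4. The discs shrink as λ → ∞, so by (4) it suffices to show that ∫Gφ → ⟨G⟩∫φ.

Let d(x) be the Euclidean distance from x to 𝒫. Then ⟨G⟩ is the expectation of G(0) under the probability measure M(· ; 0 ≤ log d(0) ≤ 1). By truncation, martingale convergence and (4), we may assume that G is bounded and that G(x) depends only on the part of 𝒯 in B(x, m·d(x)), for a fixed m > 1.

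*Decorrelation.* Fix B(x,δ) ⊂ 𝔻, and let ℱ be generated by the field and points outside it. Fix a large τ, and let T be the largest r ≤ δ at which the local intensity t_r(x) equals τ. With probability tending to 1 this radius exists, and T → 0 in probability.

By the strong Markov property of the circle averages and by (1), the conditional law given ℱ of the rescaled field and points in B(x,T) converges in total variation. The limit is the law of the reference picture in 𝔻 at intensity τ.

By Lemma 1, this picture determines G(x) whenever A(x,T/2) is a shield and m·d(x) < T/2. The limiting probability of that event tends to 1 as τ → ∞. Letting λ → ∞ and then τ → ∞, we find that 𝔼[G(x) | ℱ] converges in L¹ to a constant c, which does not depend on x or δ.

If |y−x| > δ, a small shield about y shows that G(y) agrees with an ℱ-measurable variable with probability tending to 1. Hence 𝔼[(G(x)−c)(G(y)−c)] → 0 for x ≠ y. It follows that ∫Gφ → c∫φ in L².

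*The constant.* Let w(x) be the indicator of 0 ≤ log R*(x) ≤ 1. Replace the law of ξ by the multiple of Lebesgue measure that gives the configuration the law M. By Lemma 4, the integrals of ∫_𝔻 w and ∫_𝔻 Gw are then π and π⟨G⟩, for every λ.

On the other hand, G − c is bounded and tends to 0 when tested against φ(x) times any integrable function of the field. Such products span a dense subspace of L¹, so the same is true when it is tested against w. Hence c = ⟨G⟩. ∎

## 4. Limits of discrete harmonic functions

We stay in the plane. Let ℋ be the Hilbert space of antisymmetric edge observables θ of degree 1 with ⟨θ²⟩ < ∞. By (3), it contains the gradients of the coordinate functions x₁, x₂.

Let ℓ(z) be the length of the shortest edge at z. Let 𝒢 be the space of vertex observables g of degree 1 with g/ℓ bounded. Then ∇𝒢 ⊂ ℋ. Define θ_i to be the projection of ∇x_i onto the orthogonal complement of ∇𝒢.

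**Lemma 6.** The divergence div θ_i(z) = Σ_{w∼z} θ_i(z,w) vanishes M-almost everywhere. Moreover ⟨θ_i ∇x_j⟩ = σδ_{ij} for some σ > 0.

*Proof.* Take g = ℓ·sign(div θ_i). By Lemma 4, reversing edges preserves averages. Hence 0 = ⟨θ_i∇g⟩ = −2⟨ℓ |div θ_i|⟩.

The matrix ⟨θ_i∇x_j⟩ = ⟨θ_iθ_j⟩ is scalar because M is rotation invariant. Its diagonal entry σ is the infimum of ⟨(∇f)²⟩ over f = x₁ + g with g ∈ 𝒢.

Apply (2) to such an f on the horizontal segments crossing [0,1/2]², and integrate over their height. Since |g| ≤ Cρ → 0,

$$\tfrac14-o(1)\le 2\sum_{|z|<3/4}\rho(z)\,|\nabla f|(z).$$

Cauchy–Schwarz and Proposition 5 give 1/4 ≤ 2π⟨ρ²⟩^{1/2}⟨(∇f)²⟩^{1/2}. So σ > 0. ∎

Along a sequence of intensities, we take the Poisson processes to be conditionally independent given the field.

**Proposition 7.** Every sequence λ_n → ∞ has a subsequence along which the following holds almost surely.

**(H)** Let V ⊂ 𝔻 be open. Suppose that, along some further subsequence, functions u_n are discrete harmonic in V, have bounded energy Σ_{e⊂V}(∇u_n)², and converge uniformly to a continuous function u. Then u is harmonic in V.

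*Proof.* Choose g_i^k ∈ 𝒢 with ∇x_i + ∇g_i^k → θ_i in ℋ. Pass to a subsequence along which, almost surely, 𝒫 becomes dense and Proposition 5 holds for all test functions and for the countably many observables used below.

Fix φ ∈ C_c^∞(V), and sum over repeated indices. For e = (z,w),

$$\nabla(\varphi+g_i^k\,\partial_i\varphi)(e)=\partial_i\varphi(z)\,(\nabla x_i+\nabla g_i^k)(e)+O_k(|e|^2).$$

Since u_n is harmonic, the sum over edges of ∇u_n times the left side is zero. By Cauchy–Schwarz, the error term contributes o(1). Replacing ∇x_i + ∇g_i^k by θ_i costs, in the limit, at most a constant times their distance in ℋ. Letting k → ∞, we get

$$\sum_e\nabla u_n(e)\,\partial_i\varphi(z)\,\theta_i(e)\to0 .$$

Since θ_i has no divergence, Σ_e θ_i ∇(u_n ∂_iφ) = 0. Subtracting the previous sum and expanding ∂_iφ gives

$$\sum_e u_n(w)\,\partial_i\partial_j\varphi(z)\,\theta_i(e)\,\nabla x_j(e)\to0 .$$

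By Proposition 5 and Lemma 6, this sum tends to σ∫uΔφ. Weyl's lemma shows that u is harmonic. ∎

## 5. The boundary

This section is needed only for disks and wedges.

**Proposition 8.** For the half-plane field, Σ_{e⊂U}|e|² is tight as λ → ∞. Also Σρ(z)²δ_z → ⟨ρ²⟩dx in probability, vaguely on U with its real boundary included. Here ⟨ρ²⟩ is the planar average.

*Proof.* For x ∈ B(0,1/2) with Im x > 0, let ℱ_x be generated by the field and points outside B(x, Im x/2). Given ℱ_x, the field inside evolves as in (F3). Its initial modes ω_k have variance at most 2, because the free-boundary field is √2 times the even part of a whole-plane field.

Let q′ be conjugate to the exponent of Lemma 3. Fix m > 1, and take κ > 0 small depending on m. For r ≤ κ Im x, consider the law of h^{x,r} on 𝔻 given ℱ_x and t_r(x). By (1) and Nelson's theorem, its density with respect to the whole-plane law has L^{q′} norm at most

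$$Z_x=\exp\Big(\sum_k (C\kappa)^{2n_k}(1+\omega_k^2)\Big).$$

Jensen's inequality gives 𝔼Z_x^m ≤ C when κ is small. By Lemma 3, at every intensity t,

$$\mathbb E[N(x,r)\mid\mathcal F_x]\le C Z_x\,\mathbb E[\psi(t_r(x))\mid\mathcal F_x].\tag{5}$$

Call a vertex z *deep* if ρ(z) < κ Im z/10, and *shallow* otherwise.

*Deep vertices.* Given ℱ_x, the process log t_r(x) is a Brownian motion with nonzero drift in the time log(1/r). Its Green's function is bounded, so (5) gives

$$\mathbb E\int_0^{\kappa\operatorname{Im}x}N(x,r)\,\frac{dr}r\le C .$$

A deep vertex z is counted by N(x,r) whenever |x−z| < ρ(z) and 4ρ(z) ≤ r ≤ 5ρ(z). The same holds for an edge e at z, with |e| in place of ρ(z). Integrating over x gives

$$\mathbb E\sum_{z\in U\text{ deep},\ \operatorname{Im}z<\delta}\Big(\rho(z)^2+\sum_{w\sim z}|z-w|^2\Big)\le C\delta.\tag{6}$$

*Shallow vertices.* We claim that W = Σ_{z∈U shallow} ρ(z) is tight. By (4), it suffices to show that the measure with masses ρ at shallow vertices has a finite half-plane average.

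Let Γ be the least 8^k, k ≥ 0, for which A(0,8^k) is a shield. Choose β with γ/2 < β < min(γ, 2/γ), so that β(Q−β) > 1. For r ≥ 1, Markov's inequality gives

$$\mathbb P(t_r(0)<L)\le (L/t)^{\beta/\gamma}\,r^{-\beta(Q-\beta)}.$$

Lemma 2, applied to the radii 8^k with (1−η)n ≤ k ≤ n, now gives

$$\mathbb P(\Gamma>8^n)\le\varepsilon(L)^{\eta n}+C(L/t)^{\beta/\gamma}\,8^{-(1-\eta)\beta(Q-\beta)n}.$$

Take η small and then L large. We obtain ‖Γ‖_p ≤ C(1 + t^{−β/γ}) for some p > 1 depending only on γ. We take the exponent m above to be larger than p/(p−1).

Put x = i/4 and r = κ/4. Shallow vertices in B(x,r/2) are counted by N(x,r), and have ρ ≤ 3Γ by Lemma 1. Apply Lemma 4 with ζ = Re z and R = Im z, on a rectangle inside B(x,r/2). The average in question is at most

$$C\int_0^\infty\mathbb E[N(x,r)\,\Gamma]\,\frac{dt}t\le C\int_0^\infty\psi(t)\,(1+t^{-\beta/\gamma})\,\frac{dt}t<\infty .$$

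The first inequality uses (5) and Hölder's inequality, since Γ is ℱ_x-measurable and t_r(x)/t has a fixed lognormal law. This proves the claim.

An edge between shallow vertices satisfies |z−w|² ≤ ρ(z)ρ(w), so these edges contribute at most W². Together with (6), this proves the tightness statement.

Away from the real line, the vague convergence follows from Proposition 5 by local absolute continuity. No mass accumulates on the line, by (6) and because the shallow vertices contribute at most W·max_U ρ → 0. ∎

## 6. Proofs of the theorems

Suppose Theorem A fails. Then for some ε₀ > 0 and some λ_n → ∞, the error exceeds ε₀ with probability at least ε₀ for every n.

Pass to a subsequence. By (F4) and Propositions 5, 7 and 8, we may assume that almost surely 𝒫 becomes dense and that, in the coordinates of every chart:

- **(a)** Σρ(z)²δ_z → ⟨ρ²⟩dx vaguely;
- **(b)** property (H) holds in the interior.

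These properties pass through absolute continuity because they depend only on the field and points in the chart.

The sums Σ|e|² over compact subsets of charts are tight. Exhaust the charts by countably many compact sets, and choose a bound for each sum so that the total failure probability is below ε₀/2 for every n. With positive probability, there are infinitely many n for which all these bounds hold and the error exceeds ε₀. Fix such an outcome and keep only these n. Then also:

- **(c)** Σ|e|² is bounded on each compact subset of each chart.

We show that (a)–(c) force the walks to converge, which is a contradiction.

**Lemma 9.** Let B be an interior disc, or a half-disc centred on the boundary, with compact closure in a chart. Call a vertex *free* if it lies in B and is not a boundary vertex. If vertices z_n tend to z ∈ B, then the first non-free position of the walk from z_n converges in law to the first point at which Brownian motion from z hits ∂B. For a half-disc, B and ∂B both include the open diameter.

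*Proof.* Let f be smooth. Let u_n be harmonic at the free vertices and equal to f at the others. By Dirichlet's principle and (c), its energy near B is bounded.

Fix x in the closure of B and a small δ. Let S_s be the circle of radius s about x, intersected with the domain. The cell H_z meets S_s for a set of s of length at most 2ρ(z). For large n, (2), Cauchy–Schwarz and (a) give

$$\int_\delta^{\sqrt\delta}\operatorname{osc}_{S_s}u_n\,\frac{ds}s\le C\Big(\sum_{\delta/2<|z-x|<2\sqrt\delta}\frac{\rho(z)^2}{|z-x|^2}\Big)^{1/2}\le C\sqrt{\log(1/\delta)} .$$

So on one of these circles the oscillation is at most C/√log(1/δ).

The walk cannot cross that circle without visiting a cell that meets it. If x ∉ ∂B, all vertices inside the circle are free. If x ∈ ∂B, the non-free vertices nearby have values f(x) + O(√δ), and the cell of at least one of them meets the circle. In both cases the maximum principle bounds the oscillation of u_n on B(x,δ/2) by C/√log(1/δ).

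By Arzelà–Ascoli, every subsequence has a further subsequence converging uniformly to a continuous function that equals f on ∂B. By (b), this function is harmonic inside. So u_n converges uniformly to the solution of the Dirichlet problem, which proves the lemma. ∎

**Proof of Theorem A.** By compactness of K, it suffices to treat starting vertices z_n → z. First suppose that z is not a marked point.

Fix ε > 0. Cover the complement of the marked points by a locally finite family of sets B_j as in Lemma 9, each of diameter at most ε. Let (χ_j) be a subordinate partition of unity with compact supports. Cut both the walk and the Brownian motion into stages. From position y, choose j with probability χ_j(y), and run until leaving B_j or being stopped at the boundary.

Brownian motion avoids the marked points. By Lemma 9 and the strong Markov property, the indices and endpoints of the first k stages converge jointly in law, for every k. We can therefore couple the processes so that, with probability tending to 1, their first k stages use the same sets B_j and have endpoints within o(1). These initial portions are then within ε + o(1) modulo parameterization. The choice of interpolation does not matter, since the cells shrink.

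By continuity and local finiteness, Brownian motion uses only finitely many stages in any bounded time before it is stopped. If it is stopped during a stage, its endpoint almost surely lies in that set B_j. The corresponding endpoint of the walk is then a non-free vertex of B_j, so the walk is stopped too. Letting k → ∞ and ε → 0 proves convergence.

If z is a marked point, run the walk until it is stopped or leaves a small disc about z. Apply the case just proved from the exit position, and shrink the disc. This suffices because the law of Brownian motion is continuous in its starting point. ∎

**Proof of Theorem B.** Let e^{is_j}, with s_j ∈ [0,2π), be the point at which the cell of x_j is first met. The s_j are nondecreasing, and max_j |x_j − e^{is_j}| → 0.

Let x_J be the endpoint of the walk from z₀. By Theorem A, the conditional law of s_J converges to the uniform law on [0,2π], so its distribution function converges uniformly. With P denoting the law of the walk,

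$$P(s_J<s_j)\le p_j\le P(s_J\le s_j).$$

Hence max_j |2πp_j − s_j| → 0, and so max_j |Φ(x_j) − x_j| → 0.

For any vertex z, Φ(z) is the mean of Φ at the endpoint of the walk from z. By Theorem A this equals, up to a uniform o(1), the mean exit point of Brownian motion from z. That mean is z, which proves the first assertion.

The statements about distances, the walk and the counting measure now follow from the uniform continuity of D, Theorem A and the Poisson law of large numbers.

For the masses μ(H_z), we also need the overlaps of cells to be μ-null. In the Brownian disk, the distances from a μ-typical point are given by the label process, up to an additive constant [BM]. The labels at two independent uniform times differ almost surely, since their difference is conditionally a nondegenerate Gaussian. So a μ-typical point has a unique nearest vertex. ∎
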